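\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\DR}{\mathfrak{DR}}
\newcommand{\vt}{\vartheta}
\newcommand{\dv}{\operatorname{div}}

\title{A short proof of the existence of a random attractor for the stochastic
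2D Navier--Stokes equations in Poincar\'e domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brze\'zniak, Caraballo, Langa, Li, {\L}ukaszewicz and Real proved that the
two-dimensional Navier--Stokes equations with rough additive noise have a random
attractor in a possibly unbounded Poincar\'e domain. We give a short proof of their
theorem, for the same noise and the same class of attracted sets. Asymptotic
compactness follows from one inequality for the difference of two solutions, without
weak continuity of the flow, backward trajectories or tail estimates. The absorbing
ball comes from a pathwise estimate, and its radius is a power of a H\"older norm of
the noise.
\end{abstract}

\section{Introduction}

Random attractors for stochastic PDEs go back to Brze\'zniak, Capi\'nski and Flandoli
\cite{BCF} and to Crauel and Flandoli \cite{CF}. For the Navier--Stokes equations in a
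bounded domain they are obtained from a compact absorbing set. In an unbounded domain
the Sobolev embeddings need not be compact, and one proves asymptotic compactness
instead. This was done by Rosa \cite{Rosa} for autonomous forces, by Caraballo,
{\L}ukaszewicz and Real \cite{CLR} for non-autonomous ones, and by Brze\'zniak and Li
\cite{BL} for rough additive noise and deterministic bounded sets of initial data. The
existence of the random attractor for such noise is the main theorem of Brze\'zniak et
al.\ \cite{source}.

The problem is the following. Let $\cO\subset\R^2$ be an open set with smooth boundary
in which the Poincar\'e inequality holds, and consider
\begin{equation}\label{NSE}
\left\{\begin{aligned}
&\partial_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f+\frac{dW}{dt},\quad \dv u=0
 &&\text{in }(0,\infty)\times\cO,\\
&u=0&&\text{on }(0,\infty)\times\partial\cO .
\end{aligned}\right.
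\end{equation}
Here $\nu>0$, the force $f$ is deterministic, and $W$ is a two-sided Wiener process
which may be too rough to take values in $L^2$, see Assumption \ref{ass}.

Two methods are in use for such problems, see the recent discussion in \cite{Kinra}.
The first is Ball's energy equation method \cite{Ball}, followed in
\cite{Rosa,CLR,BL,source,Wang,Ners}. One shows that the solution map is weakly
continuous, constructs a backward sequence of weak limits by a diagonal procedure, and
compares the energy equations of the given solutions with those of the limits. For white
noise, this is combined with ergodic estimates of exponential weights built from an
Ornstein--Uhlenbeck process. The second method uses uniform tail estimates. It requires
control of the pressure, and in \cite{WKM} it is carried out for a one-dimensional noise
and a force in $L^2$.

We prove the theorem of \cite{source}, stated below as Theorem \ref{main}, by a shorter
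route. It rests on two properties of the flow $\varphi$ generated by \eqref{NSE}. First,
\[
|\varphi(t,\omega)x|\le e^{-\nu\lambda_1t/2}|x|+c(1+\|\omega\|_\xi)^p,\qquad 0\le t\le1,
\]
where $\lambda_1$ is the Poincar\'e constant and $\|\omega\|_\xi$ is a H\"older norm of
the noise path. Iterating this bound gives an absorbing ball. Second, every sequence
with $|x_n|\le R$ satisfies
\[
\inf_{n\ne m}|\varphi(T,\omega)x_n-\varphi(T,\omega)x_m|\le 2Re^{-\nu\lambda_1T}.
\]
The right-hand side involves neither the force nor the noise, and asymptotic compactness
follows at once. Both cancel in the difference $w=u_n-u_m$ of two solutions, so the only
term to control is $\int(w\cdot\nabla)w\cdot u_m$. Its time integral tends to zero if we
let first $n$ and then $m$ tend to infinity along a subsequence. We never pass to the
limit in the equation.

Both devices have predecessors. Iterated limits for differences of solutions were used
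for damped second order equations by Khanmamedov \cite{Kh} and by Chueshov and Lasiecka
\cite{CL}. We are not aware of an earlier application to \eqref{NSE} in unbounded
domains. The closest observation we know is due to Nersesyan \cite{Ners}: in a
Poincar\'e domain the \emph{linearised} flow is the sum of a contraction and a compact
operator. Asymptotic compactness is still proved there by the energy equation. For the
first property we choose the damping of the Ornstein--Uhlenbeck process according to the
noise path, an idea used for moment estimates by Da Prato and Debussche \cite{DPD} and
by Es-Sarhir and Stannat \cite{ES}. From \cite{BL} we take only the construction of the
flow, which the statement of the theorem presupposes. No compactness result, weak
continuity result or a priori bound for solutions is imported from \cite{BL,source}.

\begin{notation}
The letters $c,c_0,c_1,\dots$ denote positive constants which depend only on $\cO$,
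$\nu$, $f$ and the exponents $\delta,\xi$ fixed below. The value of $c$ may change from
line to line.
\end{notation}

\section{The stochastic 2D Navier--Stokes equations in a Poincar\'e domain}

\subsection{Setting of the problem}

Throughout, there is $\lambda_1>0$ such that
$\lambda_1\int_\cO\psi^2\le\int_\cO|\nabla\psi|^2$ for all $\psi\in H^1_0(\cO)$. Let
$\mathcal V$ be the space of divergence free fields in $C_0^\infty(\cO,\R^2)$, and let
$H$ and $V$ be its closures in $L^2$ and $H^1$. We write $|\cdot|$ and $|\cdot|_4$ for
the norms of $L^2$ and $L^4$, and $\|v\|=|\nabla v|$ for the norm of $V$. As usual
$V\subset H\subset V'$, and the Stokes operator $A$ is given by
$\langle Av,w\rangle=\int_\cO\nabla v:\nabla w$. We put $X=H\cap L^4(\cO,\R^2)$, with
$|u|_X^2=|u|^2+|u|_4^2$. By the Poincar\'e and Ladyzhenskaya inequalities,
\begin{equation}\label{lady}
\lambda_1|v|^2\le\|v\|^2,\qquad |v|_4^2\le\sqrt2\,|v|\,\|v\|,\qquad
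|v|_4\le c_0\|v\|,\qquad v\in V.
\end{equation}

For $u,w\in X$ and $v\in V$ let $b(u,v,w)=\int_\cO(u\cdot\nabla)v\cdot w$. Then
\begin{equation}\label{b}
|b(u,v,w)|\le|u|_4\|v\|\,|w|_4,\qquad b(u,v,v)=0 .
\end{equation}
The inequality is H\"older's. The identity holds for $v\in\mathcal V$ because
$\dv u=0$, and extends to $V$ by density. Define $B:X\to V'$ by
$\langle B(u),v\rangle=-b(u,v,u)$, so that $|B(u)|_{V'}\le|u|_4^2$. If $u_1,u_2\in X$
and $w=u_1-u_2\in V$, then
\begin{equation}\label{Bdiff}
\langle B(u_1)-B(u_2),w\rangle=-b(u_1,w,w)-b(w,w,u_2)=-b(w,w,u_2).
\end{equation}
We shall also use the standard fact \cite[Lemma III.1.2]{Temam} that
$\frac{d}{dt}|v|^2=2\langle v',v\rangle$ whenever $v\in L^2(0,T;V)$ and
$v'\in L^2(0,T;V')$.

\subsection{Random dynamical systems and their attractors}

Let $(\Omega,\cF,\PP,\vt)$ be a metric dynamical system: $(\vt_t)_{t\in\R}$ is a
measurable group of $\PP$-preserving maps of $\Omega$. A \emph{continuous random
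dynamical system} (RDS) on $H$ is a measurable map
$(t,\omega,x)\mapsto\varphi(t,\omega)x$ from $[0,\infty)\times\Omega\times H$ to $H$,
continuous in $x$, with $\varphi(0,\omega)=\mathrm{id}$ and
$\varphi(t+s,\omega)=\varphi(t,\vt_s\omega)\varphi(s,\omega)$.

For nonempty $S,S'\subset H$ put $d(S,S')=\sup_{x\in S}\inf_{y\in S'}|x-y|$, and let
$\rho(S,S')=\max\{d(S,S'),d(S',S)\}$ be the Hausdorff distance. A \emph{random set} is a
map $D$ from $\Omega$ to the nonempty closed bounded subsets of $H$ which is
$\cF$-measurable for the Borel $\sigma$-field of $\rho$. We write
\[
D_t(\omega)=\varphi(t,\vt_{-t}\omega)D(\vt_{-t}\omega),\qquad
\Omega_D(\omega)=\bigcap_{T\ge0}\overline{\bigcup_{t\ge T}D_t(\omega)} .
\]
Thus $\Omega_D(\omega)$ consists of the limits of sequences $y_n\in D_{t_n}(\omega)$
with $t_n\to\infty$.

\begin{definition}
Let $\fD$ be a class of random sets. Each condition below is required for all
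$D\in\fD$ and all $\omega\in\Omega$.
\begin{itemize}
\item A random set $\cB$ is \emph{$\fD$-absorbing} if $D_t(\omega)\subset\cB(\omega)$
for all sufficiently large $t$.
\item The RDS $\varphi$ is \emph{$\fD$-asymptotically compact} if every sequence
$y_n\in D_{t_n}(\omega)$ with $t_n\to\infty$ is precompact.
\item A compact random set $\cA$ is a \emph{$\fD$-attractor} if
$\varphi(t,\omega)\cA(\omega)=\cA(\vt_t\omega)$ for $t\ge0$ and
$d(D_t(\omega),\cA(\omega))\to0$ as $t\to\infty$. It is \emph{minimal} if it is
contained in every family of closed sets with the latter property.
\end{itemize}
\end{definition}

Since $D_t(\omega)=\varphi(T,\vt_{-T}\omega)D_{t-T}(\vt_{-T}\omega)$, a $\fD$-absorbing
set $\cB$ satisfies, for each $D\in\fD$, $\omega\in\Omega$ and $T\ge0$,
\begin{equation}\label{nest}
D_t(\omega)\subset\cB_T(\omega)\quad\text{for all sufficiently large }t.
\end{equation}

The next criterion is of a familiar kind, cf.\ \cite{CF,CLR}, and the recurrence
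argument at the end is due to Crauel \cite{Crauel}. We include a proof, which gives
measurability with respect to $\cF$ itself.

\begin{theorem}\label{abstract}
Let $\varphi$ be a continuous, $\fD$-asymptotically compact RDS on $H$, where $\fD$
contains all deterministic nonempty closed bounded sets. Suppose that $r:\Omega\to
(0,\infty)$ is measurable and that the ball $\cB(\omega)=\{x:|x|\le r(\omega)\}$ belongs
to $\fD$ and is $\fD$-absorbing. Then $\cA=\Omega_\cB$ is the minimal $\fD$-attractor.
In particular it is $\cF$-measurable. Moreover $\cA\subset\cB$ and
\begin{equation}\label{union}
\cA(\omega)=\overline{\bigcup_C\Omega_C(\omega)}\qquad\PP\text{-a.s.},
\end{equation}
where $C$ runs over the deterministic nonempty closed bounded subsets of $H$.
\end{theorem}

\begin{proof}
By \eqref{nest} and the definition of $\Omega_\cB$, for $D\in\fD$ we have
$\Omega_D\subset\bigcap_{T\ge0}\overline{\cB_T}\subset\cA$. Taking $D=\cB$ gives
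$\cA=\bigcap_{T\ge0}\overline{\cB_T}\subset\cB$. By asymptotic compactness, every
sequence $y_n\in D_{t_n}(\omega)$ with $t_n\to\infty$ therefore has a subsequence
converging to a point of $\cA(\omega)$. Hence $\cA(\omega)$ is nonempty and
$d(D_t(\omega),\cA(\omega))\to0$. It is compact, because any $a_n\in\cA(\omega)$ lies
within $1/n$ of some $y_n\in\cB_n(\omega)$. It is minimal, because
$d(\cA(\omega),S)\le d(\cB_t(\omega),S)$ for every $t$ and every nonempty set $S$.

For invariance, note that $\varphi(t,\omega)\cB_s(\omega)=\cB_{s+t}(\vt_t\omega)$. By
continuity, $\varphi(t,\omega)\cA(\omega)\subset\cA(\vt_t\omega)$. Conversely, each
$a\in\cA(\vt_t\omega)$ is a limit of points $\varphi(t,\omega)y_n$ with
$y_n\in\cB_n(\omega)$. A subsequence of $(y_n)$ converges to some $y\in\cA(\omega)$, and
then $a=\varphi(t,\omega)y$.

For measurability, let $(e_j)$ be dense in the unit ball of $H$. The points
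$y_{nj}(\omega)=\varphi(n,\vt_{-n}\omega)\big(r(\vt_{-n}\omega)e_j\big)$ are measurable
in $\omega$ and dense in $\cB_n(\omega)$. Since $\cA\subset\overline{\cB_n}$ and $\cA$
attracts $\cB$, we have $\rho(\cB_n(\omega),\cA(\omega))\to0$. So for every nonempty
compact set $S$, with countable dense subset $S_0$, the function
\[
\rho(S,\cA(\omega))=\lim_{n\to\infty}\max\Big\{\sup_j\inf_{x\in S_0}|x-y_{nj}(\omega)|,
\ \sup_{x\in S_0}\inf_j|x-y_{nj}(\omega)|\Big\}
\]
is measurable. The nonempty compact sets form a separable space for $\rho$, so $\cA$ is
measurable.

Finally, let $C_k$ be the closed ball of radius $k$ about $0$. By Fatou's lemma, the
event that $r(\vt_{-n}\omega)\le k$ for infinitely many $n$ has probability at least
$\PP(r\le k)$, which tends to $1$ as $k\to\infty$. On this event
$\cA(\omega)\subset\overline{\cB_n(\omega)}\subset
\overline{\varphi(n,\vt_{-n}\omega)C_k}$ for infinitely many $n$, so
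$\cA(\omega)\subset\Omega_{C_k}(\omega)$. As $\cA(\omega)$ is closed and contains every
$\Omega_C(\omega)$, this proves \eqref{union}.
\end{proof}

\subsection{The equations with rough additive noise}

Fix $f\in V'$. The abstract form of \eqref{NSE} is
\begin{equation}\label{SNSE}
du+\big(\nu Au+B(u)\big)\,dt=f\,dt+dW(t),\qquad u(0)=x\in H .
\end{equation}
The hypothesis on the noise is that of \cite{BL,source}.

\begin{assumption}\label{ass}
The reproducing kernel Hilbert space $K$ of $W$ is contained in $X$, and
$A^{-\delta}:K\to X$ is $\gamma$-radonifying for some $\delta\in(0,1/2)$.
\end{assumption}

We recall how the RDS is defined in \cite{BL,source}. Fix $\xi\in(\delta,1/2)$, and let
$E$ be the completion of $X$ for the norm $|y|_E=|A^{-\delta}y|_X$. Let $\Omega(\xi,E)$
be the closure of $\{\omega\in C_0^\infty(\R,E):\omega(0)=0\}$ for the norm
\[
\|\omega\|_\xi=\sup_{t\ne s}
\frac{|\omega(t)-\omega(s)|_E}{|t-s|^\xi(1+|t|+|s|)^{1/2}} .
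\]
The law $\PP$ of $W$ is a Borel measure on this space, and it is preserved by the shifts
$\vt_t\omega=\omega(\cdot+t)-\omega(t)$. Directly from the definition of the norm,
\begin{equation}\label{shift}
\|\vt_t\omega\|_\xi\le(1+2|t|)^{1/2}\|\omega\|_\xi .
\end{equation}
The construction in \cite{BL,source} is based on the following bound for the Stokes
semigroup on $X$, which is thus part of the setting here as well:
\begin{equation}\label{semigroup}
\|A^{1+\delta}e^{-sA}\|_{\mathcal L(X)}\le c\,s^{-1-\delta},\qquad s>0 .
\end{equation}
For $\alpha=1,2,\dots$ the Ornstein--Uhlenbeck process
\begin{equation}\label{OU}
z_\alpha(\omega)(t)=\int_0^\infty(\nu A+\alpha)e^{-s(\nu A+\alpha)}
\big(\omega(t)-\omega(t-s)\big)\,ds,\qquad t\in\R,
\end{equation}
is continuous in $t$ with values in $X$, stationary and ergodic, and
$\EE|z_\alpha(0)|_X^2\to0$ as $\alpha\to\infty$ \cite[Propositions 6.2 and 6.10]{BL}.
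The sample space $\Omega$ is the invariant set of full measure on which
\begin{equation}\label{slln}
\lim_{t\to\infty}\frac1t\int_{-t}^0|z_\alpha(\omega)(s)|_X^2\,ds=\EE|z_\alpha(0)|_X^2,
\qquad\alpha=1,2,\dots
\end{equation}
From now on $\cF$, $\PP$ and $\vt$ are the restrictions to $\Omega$ of the Borel
$\sigma$-field, the measure and the shifts. (In \cite{source} these objects carry hats.)

For $\omega\in\Omega$, $x\in H$ and $z=z_\alpha(\omega)$, the problem
\begin{equation}\label{v}
v'+\nu Av+B(v+z)=\alpha z+f,\qquad v(0)=x-z(0),
\end{equation}
has a unique solution $v\in C([0,\infty);H)\cap L^2_{\rm loc}([0,\infty);V)$. The
function $u=v+z$ does not depend on $\alpha$, and $\varphi(t,\omega)x:=u(t)$ is a
continuous RDS on $H$ \cite[Theorems 4.5, 4.6, 6.15 and Proposition 6.16]{BL}. The
independence of $\alpha$ holds path by path: $y=z_\alpha-z_\beta$ solves the Stokes
equation $y'+\nu Ay=\beta z_\beta-\alpha z_\alpha$, so $v+y$ solves \eqref{v} with
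$\beta$ in place of $\alpha$. Note that $v'\in L^2_{\rm loc}([0,\infty);V')$, by
\eqref{lady} and \eqref{v}.

We are therefore free to choose $\alpha$ depending on $\omega$. The next lemma tells us
how.

\begin{lemma}\label{lemz}
For all $\omega\in\Omega$, $t\in\R$ and $\alpha\ge1$,
\[
|z_\alpha(\omega)(t)|_X\le c_1\alpha^{\delta-\xi}(1+|t|)^{1/2}\|\omega\|_\xi .
\]
\end{lemma}

\begin{proof}
By \eqref{semigroup}, $|Ae^{-sA}y|_X\le cs^{-1-\delta}|y|_E$. Integration over
$(s,\infty)$ gives $|e^{-sA}y|_X\le cs^{-\delta}|y|_E$. Also, as $\alpha\ge1$,
\[
|\omega(t)-\omega(t-s)|_E\le\|\omega\|_\xi\,s^\xi(1+2|t|)^{1/2}(1+\alpha s)^{1/2}.
\]
Thus the norm of \eqref{OU} is at most
\[
c(1+|t|)^{1/2}\|\omega\|_\xi\int_0^\infty s^{\xi-\delta-1}(1+\alpha s)^{3/2}
e^{-\alpha s}\,ds .
\]
The integral converges since $\xi>\delta$, and by scaling it equals
$c\,\alpha^{\delta-\xi}$.
\end{proof}

Put $\mu=\nu\lambda_1/2$ and $p=1/(\xi-\delta)$.

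\begin{lemma}\label{lemv}
For each $\omega\in\Omega$ and $T>0$ there is $\alpha\ge1$ such that, for every
$x\in H$, the solution of \eqref{v} satisfies
\begin{equation}\label{energy}
\frac{d}{dt}|v|^2+\nu\|v\|^2\le c\alpha^2\quad\text{a.e. on }(0,T).
\end{equation}
Moreover,
\begin{equation}\label{onestep}
|\varphi(t,\omega)x|\le e^{-\mu t}|x|+c(1+\|\omega\|_\xi)^p,\qquad0\le t\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\varepsilon=\nu/(4c_0)$, and let $\alpha$ be the least integer not smaller than
$\big(1+c_1\varepsilon^{-1}(1+T)^{1/2}\|\omega\|_\xi\big)^p$. By Lemma \ref{lemz},
$|z(t)|_X\le\varepsilon$ on $[0,T]$. Pairing \eqref{v} with $v$ and using \eqref{lady}
and \eqref{b}, we get
\begin{align*}
\frac12\frac{d}{dt}|v|^2+\nu\|v\|^2&=b(v+z,v,z)+\langle\alpha z+f,v\rangle\\
&\le\varepsilon(c_0\|v\|+\varepsilon)\|v\|+c\alpha\|v\|
\le\frac\nu2\|v\|^2+c\alpha^2 .
\end{align*}
This is \eqref{energy}. The Poincar\'e and Gronwall inequalities then give
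$|v(t)|\le e^{-\mu t}|v(0)|+c\alpha$, whence
$|\varphi(t,\omega)x|\le e^{-\mu t}|x|+2\varepsilon+c\alpha$ on $[0,T]$. For $T=1$ this
is \eqref{onestep}.
\end{proof}

We now recall the class of attracted sets from \cite{source}. Its definition involves a
constant $C>0$, whose value is immaterial here, and an integer $\alpha_0\ge1$ with
$\EE|z_{\alpha_0}(0)|_X^2<\nu^2\lambda_1/(6C^2)$.

\begin{definition}
A function $r:\Omega\to[0,\infty)$ is in $\fR$ if, for every $\omega\in\Omega$,
\[
\lim_{t\to\infty}r(\vt_{-t}\omega)^2
\exp\Big(-\nu\lambda_1t+\frac{3C^2}{\nu}\int_{-t}^0|z_{\alpha_0}(\omega)(s)|_4^2\,ds\Big)
=0 .
\]
A random set $D$ is in $\DR$ if its radius $r_D(\omega)=\sup_{x\in D(\omega)}|x|$ is in
$\fR$.
\end{definition}

The exponential factor is at least $e^{-2\mu t}$, and by \eqref{slln} it is at most
$e^{-\mu t}$ for large $t$. We need only the two resulting implications:
\begin{itemize}
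\item[(a)] if $r\in\fR$, then $e^{-\mu t}r(\vt_{-t}\omega)\to0$ for every $\omega$;
\item[(b)] if $r(\vt_{-t}\omega)$ grows at most polynomially in $t$ for every $\omega$,
then $r\in\fR$.
\end{itemize}

We can now state the main theorem of \cite{source}.

\begin{theorem}\label{main}
Let $\cO\subset\R^2$ be a Poincar\'e domain, let Assumption \ref{ass} hold, and let
$\varphi$ be the RDS over $(\Omega,\cF,\PP,\vt)$ generated by \eqref{SNSE}. Then:
\begin{itemize}
\item[\rm(i)] there is a $\DR$-absorbing set $\cB\in\DR$;
\item[\rm(ii)] $\varphi$ is $\DR$-asymptotically compact;
\item[\rm(iii)] $\cA(\omega)=\Omega_\cB(\omega)$, $\omega\in\Omega$, is the minimal
$\DR$-attractor of $\varphi$; it is $\cF$-measurable and satisfies \eqref{union}.
\end{itemize}
\end{theorem}

\begin{proof}
Let $t\ge0$ have integer part $n$. We apply \eqref{onestep} successively on the time
intervals $[-t,-n]$, $[-n,-n+1]$, \dots, $[-1,0]$. The interval ending at $-k$ begins at
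a time $-\tau$ with $0\le\tau\le k+1$, and
$1+\|\vt_{-\tau}\omega\|_\xi\le(3+2k)^{1/2}(1+\|\omega\|_\xi)$ by \eqref{shift}. Hence
\begin{equation}\label{pullback}
\begin{aligned}
|\varphi(t,\vt_{-t}\omega)x|
&\le e^{-\mu t}|x|+c(1+\|\omega\|_\xi)^p\sum_{k=0}^\infty e^{-\mu k}(3+2k)^{p/2}\\
&=e^{-\mu t}|x|+c_2(1+\|\omega\|_\xi)^p .
\end{aligned}
\end{equation}
Let $\cB(\omega)$ be the closed ball about $0$ of radius
\begin{equation}\label{radius}
r(\omega)=1+c_2(1+\|\omega\|_\xi)^p .
\end{equation}
Since $r$ is continuous, $\cB$ is a random set. It is $\DR$-absorbing by
\eqref{pullback} and (a), and it belongs to $\DR$ by \eqref{shift} and (b). This proves
(i).

Part (ii) is proved in Section \ref{secAC}. By (b), the class $\DR$ contains the
deterministic nonempty closed bounded sets, so (iii) follows from (i), (ii) and Theorem
\ref{abstract}.
\end{proof}

\begin{remark}
Since $\cA\subset\cB$, we have $\cA\in\DR$. No other attractor $\cA'$ belongs to $\DR$.
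Indeed, $\cA\subset\cA'$ by minimality, while $\cA'=\cA'_t$ is attracted by $\cA$.
\end{remark}

\begin{remark}
The argument in \cite{source} uses an a priori bound containing the weight that defines
$\fR$. A direct estimate of $b(v,v,z)$ by \eqref{lady} and Young's inequality produces
$|z|_4^4$ in the exponent instead of $|z|_4^2$, cf.\ \cite{KM}. The present proof needs
neither weight, and the ergodic limit \eqref{slln} enters only through (b).
\end{remark}

\section{Proof of the $\DR$-asymptotic compactness of $\varphi$}\label{secAC}

Part (ii) of Theorem \ref{main} is a consequence of the following statement about a
finite time interval.

\begin{proposition}\label{key}
Let $\omega\in\Omega$ and $T>0$, and let $(x_n)$ be a sequence in $H$ with $|x_n|\le R$.
Then
\[
\inf_{n\ne m}|\varphi(T,\omega)x_n-\varphi(T,\omega)x_m|\le2Re^{-\nu\lambda_1T}.
\]
\end{proposition}

\begin{proof}
Choose $\alpha$ as in Lemma \ref{lemv} and put $z=z_\alpha(\omega)$. Let $v_n$ solve
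\eqref{v} with $x=x_n$, and let $u_n=v_n+z$. We write $Q=(0,T)\times\cO$ and
$Y=L^\infty(0,T;H)\cap L^2(0,T;V)$. By \eqref{lady}, $Y$ embeds continuously in
$L^4(Q)$.

\medskip\noindent\textbf{Step I.} Local compactness. By \eqref{energy}, $(v_n)$ is
bounded in $Y$. So $(u_n)$ is bounded in $L^4(Q)$, and \eqref{v} shows that $(v_n')$ is
bounded in $L^2(0,T;V')$. Extend $v_n(t)$ by zero outside $\cO$. For $h\in\R^2$ and
$0<\tau<T$,
\begin{align*}
\int_0^T|v_n(t,\cdot+h)-v_n(t,\cdot)|_{L^2(\R^2)}^2\,dt
&\le|h|^2\|v_n\|_{L^2(0,T;V)}^2,\\
\int_0^{T-\tau}|v_n(t+\tau)-v_n(t)|^2\,dt
&\le2\tau\|v_n'\|_{L^2(0,T;V')}\|v_n\|_{L^2(0,T;V)} .
\end{align*}
The second bound follows from $|w|^2\le|w|_{V'}\|w\|$ and the Cauchy--Schwarz
inequality. By the Kolmogorov--Riesz compactness theorem, we may pass to a subsequence
such that $v_n\to v$ in $L^2_{\rm loc}(Q)$. The bound in $Y$ implies that $v\in Y$.

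\medskip\noindent\textbf{Step II.} The convective term. For $w\in Y$ and $y\in L^4(Q)$
put
\[
J(w,y)=\int_Qe^{-2\nu\lambda_1(T-t)}\,(w\cdot\nabla)w\cdot y .
\]
Suppose that $(w_n)$ is bounded in $Y$ and that $w_n\to w\in Y$ in $L^2_{\rm loc}(Q)$.
The functions $(w_n\cdot\nabla)w_n=\dv(w_n\otimes w_n)$ are bounded in $L^{4/3}(Q)$ by
H\"older's inequality, and they converge to $(w\cdot\nabla)w$ as distributions on $Q$.
They therefore converge weakly in $L^{4/3}(Q)$, and so
\begin{equation}\label{J}
J(w_n,y)\to J(w,y)\qquad\text{for each fixed }y\in L^4(Q).
\end{equation}

\medskip\noindent\textbf{Step III.} The difference of two solutions. The function
$w=u_n-u_m=v_n-v_m$ solves $w'+\nu Aw+B(u_n)-B(u_m)=0$. By \eqref{Bdiff},
\[
\frac{d}{dt}|w|^2+2\nu\|w\|^2=2b(w,w,u_m),
\]
and the Poincar\'e inequality yields
\begin{equation}\label{diff}
|u_n(T)-u_m(T)|^2\le4R^2e^{-2\nu\lambda_1T}+2J(v_n-v_m,u_m).
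\end{equation}
For fixed $m$, \eqref{J} gives
\[
\lim_{n\to\infty}J(v_n-v_m,u_m)=J(v-v_m,u_m)=J(v-v_m,v+z).
\]
The last equality holds because $(v+z)-u_m=v-v_m$ and $J(v-v_m,v-v_m)=0$ by \eqref{b}.
The second argument is now independent of $m$, so we can apply \eqref{J} again:
\[
\lim_{m\to\infty}\lim_{n\to\infty}J(v_n-v_m,u_m)=J(0,v+z)=0 .
\]
Choosing first $m$ and then $n>m$ large, we make the last term in \eqref{diff} as small
as we wish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
Let $D\in\DR$, $\omega\in\Omega$, $t_n\to\infty$ and $y_n\in D_{t_n}(\omega)$. If
$(y_n)$ is not precompact, then it is not totally bounded. After passing to a
subsequence, there is $\eta>0$ with $|y_n-y_m|\ge\eta$ for all $n\ne m$. By
\eqref{radius} and \eqref{shift}, we can choose $T>0$ such that
$2r(\vt_{-T}\omega)e^{-\nu\lambda_1T}<\eta$. By \eqref{nest}, for all large $n$ we have
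$y_n=\varphi(T,\vt_{-T}\omega)x_n$ with $|x_n|\le r(\vt_{-T}\omega)$. This contradicts
Proposition \ref{key}, applied with $\vt_{-T}\omega$ in place of $\omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} J.M. Ball, Global attractors for damped semilinear wave equations,
Discrete Contin. Dyn. Syst. 10 (2004) 31--52.

\bibitem{BCF} Z. Brze\'zniak, M. Capi\'nski, F. Flandoli, Pathwise global attractors for
stationary random dynamical systems, Probab. Theory Related Fields 95 (1993) 87--102.

\bibitem{source} Z. Brze\'zniak, T. Caraballo, J.A. Langa, Y. Li, G. {\L}ukaszewicz,
J. Real, Random attractors for stochastic 2D-Navier--Stokes equations in some unbounded
domains, J. Differential Equations 255 (2013) 3897--3919; arXiv:1103.3889.

\bibitem{BL} Z. Brze\'zniak, Y. Li, Asymptotic compactness and absorbing sets for 2D
stochastic Navier--Stokes equations on some unbounded domains, Trans. Amer. Math. Soc.
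358 (2006) 5587--5629.

\bibitem{CLR} T. Caraballo, G. {\L}ukaszewicz, J. Real, Pullback attractors for
asymptotically compact non-autonomous dynamical systems, Nonlinear Anal. 64 (2006)
484--498.

\bibitem{CL} I. Chueshov, I. Lasiecka, Long-time behavior of second order evolution
equations with nonlinear damping, Mem. Amer. Math. Soc. 195 (2008), no.~912.

\bibitem{Crauel} H. Crauel, Global random attractors are uniquely determined by
attracting deterministic compact sets, Ann. Mat. Pura Appl. 176 (1999) 57--72.

\bibitem{CF} H. Crauel, F. Flandoli, Attractors for random dynamical systems, Probab.
Theory Related Fields 100 (1994) 365--393.

\bibitem{DPD} G. Da Prato, A. Debussche, $m$-Dissipativity of Kolmogorov operators
corresponding to Burgers equations with space-time white noise, Potential Anal. 26
(2007) 31--55.

\bibitem{ES} A. Es-Sarhir, W. Stannat, Improved moment estimates for invariant measures
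of semilinear diffusions in Hilbert spaces and applications, J. Funct. Anal. 259 (2010)
1248--1272; arXiv:0911.1206.

\bibitem{Kh} A.Kh. Khanmamedov, Global attractors for von Karman equations with
nonlinear interior dissipation, J. Math. Anal. Appl. 318 (2006) 92--101.

\bibitem{Kinra} K. Kinra, Large time behaviour for a class of 2D and 3D stochastic
non-Newtonian fluids of differential types: Attractors and invariant measures,
arXiv:2601.15223.

\bibitem{KM} K. Kinra, M.T. Mohan, Random attractors for 2D and 3D stochastic convective
Brinkman--Forchheimer equations in some unbounded domains, arXiv:2010.08753.

\bibitem{Ners} V. Nersesyan, Ergodicity for the randomly forced Navier--Stokes system in
a two-dimensional unbounded domain, arXiv:1903.00420.

\bibitem{Rosa} R. Rosa, The global attractor for the 2D Navier--Stokes flow on some
unbounded domains, Nonlinear Anal. 32 (1998) 71--85.

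\bibitem{Temam} R. Temam, Navier--Stokes Equations: Theory and Numerical Analysis,
North-Holland, Amsterdam, 1984.

\bibitem{Wang} B. Wang, Periodic random attractors for stochastic Navier--Stokes
equations on unbounded domains, arXiv:1202.2391.

\bibitem{WKM} R. Wang, K. Kinra, M.T. Mohan, Asymptotically autonomous robustness in
probability of random attractors for stochastic Navier--Stokes equations on unbounded
Poincar\'e domains, arXiv:2208.06808.

\end{thebibliography}

\end{document}
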